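\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tn}[1]{\lvert\kern-0.25ex\lvert\kern-0.25ex\lvert#1\rvert\kern-0.25ex\rvert\kern-0.25ex\rvert}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\yy}{\mathsf{y}}
\newcommand{\ww}{\mathsf{w}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\lin}{\mathrm{lin}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
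\newcommand{\pstep}[1]{\smallskip\par\textbf{#1.}\ }

\title[Optimal decay for the 3d pressureless Euler-Poisson system]{Optimal decay and asymptotics in the 3d pressureless Euler-Poisson system for ions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large time behaviour of small irrotational solutions of the pressureless Euler-Poisson system for ions on $\R^3$. For smooth integrable data, neutral or not, density and velocity decay at the full rate $t^{-3/2}$, and we compute their leading term. No nonzero small solution decays faster. More generally, the solution inherits every rate $t^{-\alpha}$, $0\le\alpha\le\frac32$, from the linearized flow. Smallness is needed only in a translation invariant Sobolev norm. This sharpens a theorem of Ertzbischoff, Jurja and Widmayer, whose rates are slower than $t^{-6/5}$, and answers their question about the role of neutrality.
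\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and Main Result}
Cold ions moving among thermalized electrons are described by the pressureless Euler-Poisson system. On $\R^3$, with ion density $1+\rho$, velocity $v$ and electric potential $\Phi$, it reads
\begin{equation}\label{EP}
\left\{\begin{aligned}
\partial_t\rho+\dv((1+\rho)v)&=0,\\
\partial_tv+(v\cdot\nabla)v&=-\nabla\Phi,\\
e^\Phi-\Delta\Phi&=1+\rho.
\end{aligned}\right.
\end{equation}
Smooth solutions conserve the energy
\[
\mathcal H=\int_{\R^3}\Big(\frac12(1+\rho)|v|^2+\frac12|\nabla\Phi|^2+(\Phi-1)e^\Phi+1\Big)dx,
\]
which is positive except at the rest state. The linearization at that state is
\begin{equation}\label{LIN}
\partial_t\rho_\lin+\dv v_\lin=0,\qquad \partial_tv_\lin=-\nabla(1-\Delta)^{-1}\rho_\lin.
\end{equation}
Its irrotational solutions are waves with dispersion relation $\Lambda(\xi)=|\xi|/\br\xi$. For smooth integrable data they decay like $t^{-3/2}$.

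Ertzbischoff, Jurja and Widmayer \cite[Theorem 1.1]{EJW} proved that irrotational data which are small both in a high Sobolev norm and in a weighted norm $X$ give global solutions of \eqref{EP}. These scatter and decay in $L^\infty$ like $t^{-(1+\beta)}$, where $0<\beta<\frac15$. In comment (2) after their theorem they leave open whether faster decay requires neutrality, $\int\rho_0=0$. We show that it does not, and we find the exact rate.

With $P_k$ the Littlewood-Paley projections, we measure amplitudes by
\[
\tn{(\rho,v)}=\sum_{k\in\Z}\big(\norm{P_k\rho}_{L^\infty}+\max\{1,2^k\}\norm{P_kv}_{L^\infty}\big)\gtrsim\norm\rho_{L^\infty}+\norm v_{W^{1,\infty}}.
\]
We write $(\rho_\lin,v_\lin)$ for the solution of \eqref{LIN} with the same data as $(\rho,v)$.

\begin{thm}\label{thm:main}
Let $N\ge10$ be an integer. There is $\eps_0>0$ such that if $\nabla\times v_0=0$ and
\begin{equation}\label{small}
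\eps:=\norm{\rho_0}_{H^{N-1}\cap\dot H^{-1}}+\norm{v_0}_{H^N\cap\dot H^{-1}}\le\eps_0,
\end{equation}
then \eqref{EP} has a unique global solution $(\rho,v)\in C(\R_+;H^{N-1}\times H^N)$ with data $(\rho_0,v_0)$. It is irrotational, remains $O(\eps)$ in the norm \eqref{small}, and scatters linearly in $L^2$. Moreover, with constants depending only on $N$:
\begin{enumerate}
\item If $(\rho_0,v_0)\in W^{7,1}\times W^{8,1}$, then for all $t\ge0$
\[
\tn{(\rho,v)(t)}\lesssim\br t^{-3/2}\big(\norm{\rho_0}_{W^{7,1}}+\norm{v_0}_{W^{8,1}}\big).
\]
\item If $0\le\alpha\le\frac32$ and $\tn{(\rho_\lin,v_\lin)(t)}\le M\br t^{-\alpha}$ for all $t\ge0$, then for all $t\ge0$
\[
\tn{(\rho,v)(t)}\lesssim(M+\eps^2)\br t^{-\alpha}.
\]
\item For all data satisfying \eqref{small}, all $2\le p\le\infty$ and $u\in\{\rho,v\}$,
\[
\liminf_{t\to\infty}t^{3(\frac12-\frac1p)}\norm{u(t)}_{L^p}\ge\Big(\frac3{4\pi}\Big)^{\frac12-\frac1p}\mathcal H^{1/2}.
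\]
\end{enumerate}
\end{thm}

Neither $M$ nor the norms in (1) have to be small. Our second result identifies the leading term.

\begin{thm}\label{thm:asym}
Let $(\rho,v)$ be as in Theorem \ref{thm:main}, and let $t\to\infty$.
\begin{enumerate}
\item In case (2) with $0<\alpha<\frac32$, we have $\tn{(\rho-\rho_\lin,v-v_\lin)(t)}=o(t^{-\alpha})$.
\item In case (1), there is a continuous function $A:\R^3\to\mathbb C$, vanishing at $0$ and outside the open unit ball, such that, uniformly in $x\in\R^3$,
\[
\begin{pmatrix}\rho\\ v\end{pmatrix}(t,x)=t^{-3/2}\begin{pmatrix}1\\ \big(\frac{|x|}t\big)^{1/3}\frac x{|x|}\end{pmatrix}\re\Big[A\Big(\frac xt\Big)e^{i\Theta(t,x)}\Big]+o(t^{-3/2}),
\]
where $\Theta=(t^{2/3}-|x|^{2/3})_+^{3/2}$. The function $A$ is given by \eqref{defA}, and $A\equiv0$ only for zero data.
\end{enumerate}
\end{thm}

We add some comments.

\pstep{(1) Neutrality and optimality} For nonzero data as in Theorem \ref{thm:main}(1), interpolation with the $L^2$ bound and part (3) show that $\norm{\rho(t)}_{L^p}$ and $\norm{v(t)}_{L^p}$ are comparable to $t^{-3(1/2-1/p)}$ for large $t$ and every $p\in[2,\infty]$. So neutrality is not needed for the full rate, and it cannot give a better one.

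\pstep{(2) The range of rates} The hypothesis of Theorem \ref{thm:main}(2) holds with $\alpha=3(\frac1p-\frac12)$ for data in $W^{7,p}\times W^{8,p}$, $1\le p\le2$. It also holds for any $\alpha\in[0,\frac32)$ if $\br x^\alpha(\rho_0,v_0)\in H^7\times H^8$; see Remark \ref{rem:data}. For the data of \cite{EJW} it holds with $\alpha=1+\beta$ and $M\lesssim\norm{Z_0}_X+\eps$, by \cite[Proposition 3.1]{EJW}, where $Z_0$ is defined in \eqref{defZ}. Hence Theorem \ref{thm:main} contains \cite[Theorem 1.1]{EJW}. The $X$-norm now only needs to be finite, and $N=10$ suffices, whereas \cite[Remark 5.3]{EJW} takes $N=3020$. We do not expect $N=10$ to be optimal.

\pstep{(3) Vorticity} We do not obtain global solutions with vorticity. However, the perturbation argument of Sun \cite{Sun} turns integrable decay into a lifespan bound of the type first proved for Euler-Maxwell in \cite{IL}.

\begin{cor}\label{cor:vort}
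Let $N\ge12$ and let $(\bar\rho,\bar v)$ be a solution as in Theorem \ref{thm:main}(1). There are $c,C>0$, depending only on the $W^{7,1}\times W^{8,1}$ norm of its data, with the following property. For any data, possibly rotational, with $\delta:=\norm{\rho_0-\bar\rho_0}_{H^2}+\norm{v_0-\bar v_0}_{H^3}\le c$, the solution of \eqref{EP} exists in $H^2\times H^3$ on $[0,c/\delta]$ and stays within $C\delta$ of $(\bar\rho,\bar v)$ in this space.
\end{cor}

\pstep{(4) Related works} According to \cite{EJW}, a global existence theorem similar to theirs was found independently at the same time. We have not been able to consult that work, and our comparisons refer to \cite{EJW}. With pressure, global solutions were constructed by Guo \cite{Guo} for electrons, with neutrality removed in \cite{GMP}, and by Guo and Pausader \cite{GP} for ions. The near resonance of parallel long waves that we must handle appears in \cite{GP} and, for the Gross-Pitaevskii equation, in \cite{GNT}. Iterating an $L^1\to L^\infty$ estimate is classical \cite{KP}. For nonlinear Schr\"odinger equations, linear decay rates for data that are integrable but not small in a weighted norm are obtained in \cite{FZ,FKVZ}.

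\subsection{Outline of the Proof}
We do not propagate any weighted norm.

\pstep{Normal form} In the unknown $Z$ of \cite{EJW} the system becomes $\partial_tZ=i\Lambda Z+\NN$, with $\NN$ quadratic. A normal form \cite{Shatah} with a bilinear operator $B$ replaces $\NN$ by a cubic term $F$. The symbol of $B$ is singular at zero frequency, and it concentrates near parallel long waves. The key point is that $\Lambda B$ nevertheless maps $L^2\times L^2$ to $L^1$ on each dyadic output scale, with no loss at low frequencies. We prove this by using the $L^2$ orthogonality of angular sectors.

\pstep{Decay} As a result, $F$ is bounded in an $L^1$-based norm by $\eps^2$ times the \emph{first} power of the amplitude. This norm allows a singularity $|\xi|^{-1}$ at the origin, as do non-neutral data. The singularity is harmless because $\rho$ and $v$ carry an extra factor $|\xi|$ there. The amplitude therefore obeys a linear Volterra inequality with the small integrable kernel $\eps^2\br t^{-3/2}$, and this gives all the rates at once.

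\pstep{Energy} Since the data are not small in a localized norm, the Sobolev bounds cannot rely on integrable decay. We use a modified energy as in \cite{HITW}, whose derivative is quartic and is controlled by an $L^2_t$ Strichartz norm. Quartic energy estimates and Strichartz estimates were combined for the electron system in \cite{Zheng}.

\subsection{Plan of the Article}
\textbf{Section \ref{sec:setup}} states the result in dispersive form and derives it from the estimates of \textbf{Sections \ref{sec:lin}--\ref{sec:nf}}, which concern the linear flow, the energy and the normal form. \textbf{Section \ref{sec:asym}} contains the lower bounds, the asymptotics and Corollary \ref{cor:vort}. \textbf{Section \ref{sec:mult}} proves the multiplier lemma, independently of Sections \ref{sec:lin}--\ref{sec:asym}. \textbf{Appendix \ref{app}} treats the Poisson equation.

\section{Set-up and Main Result}\label{sec:setup}

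\subsection{Dispersive Formulation}
We use the local theory of \cite[Theorem 1]{LLS}. For $s>\frac52$, data in $H^{s-1}\times H^s$ with $\inf(1+\rho_0)>0$ give a unique solution in $C([0,T];H^{s-1}\times H^s)$, with $\Phi\in C([0,T];H^{s+1})$ and $\mathcal H$ conserved. The proof gives a time $T$ depending only on the norm of the data and on $\inf(1+\rho_0)$.

Under \eqref{small} the vorticity equation shows that $v$ stays irrotational. Thus $v=\nabla\psi$ with $\partial_t\psi=-\frac12|v|^2-\Phi$. This equation and the continuity equation show that $\psi$ and $|\nabla|^{-1}\rho$ are continuous in $L^2$. Following \cite{EJW}, set
\begin{equation}\label{defZ}
Z=|\nabla|^{-1}\rho-i\br\nabla\psi,\qquad\text{so that}\qquad \rho=\re(|\nabla|Z),\quad v=\re(i\nabla\br\nabla^{-1}Z).
\end{equation}
The norm in \eqref{small} is equivalent to $\norm{Z_0}_{H^N}$, and \eqref{LIN} corresponds to the flow $e^{it\Lambda}$. Let
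\[
L=(1-\Delta)^{-1},\qquad H=e^\Phi-1-\Phi,\qquad G=H-\tfrac12(L\rho)^2.
\]
Then $\Phi=L\rho-LH$, and \eqref{EP} becomes
\begin{equation}\label{eqZ}
\partial_tZ=i\Lambda Z+\NN,\qquad \NN=-|\nabla|^{-1}\dv(\rho v)+\tfrac i2\br\nabla|v|^2-i\br\nabla^{-1}H.
\end{equation}
We split $\NN=\NN_2+\NN_3$, where $\NN_3=-i\br\nabla^{-1}G$ and $\NN_2$ is exactly quadratic.

Write $f_+=f$ and $f_-=\bar f$. By \eqref{defZ}, $\NN_2$ is a sum over $\mu,\nu\in\{+,-\}$ of bilinear Fourier multipliers applied to $(Z_\mu,Z_\nu)$. With $\xi=\xi_1+\xi_2$, their symbols are $\Lambda(\xi_1)\Lambda(\xi_2)m_{\mu\nu}$, where $m_{\mu\nu}$ is a linear combination of
\begin{equation}\label{symb}
\br{\xi_1}\frac{\xi\cdot\xi_2}{|\xi||\xi_2|},\qquad \br\xi\frac{\xi_1\cdot\xi_2}{|\xi_1||\xi_2|},\qquad \frac1{\br\xi\br{\xi_1}\br{\xi_2}}.
\end{equation}
Define $B(f,g)=\sum_{\mu,\nu}B_{\mu\nu}(f_\mu,g_\nu)$, where $B_{\mu\nu}$ has the symbol
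\begin{equation}\label{defB}
\frac{\Lambda(\xi_1)\Lambda(\xi_2)m_{\mu\nu}}{i(\mu\Lambda(\xi_1)+\nu\Lambda(\xi_2)-\Lambda(\xi))}.
\end{equation}
Lemma \ref{lem:B} shows that $B$ is bounded from $H^9\times H^9$ to $L^2$. By construction,
$(\partial_t-i\Lambda)B(Z,Z)=\NN_2+B(\NN,Z)+B(Z,\NN)$. Therefore, with $F=\NN_3-B(\NN,Z)-B(Z,\NN)$,
\begin{equation}\label{duh}
Z(t)=e^{it\Lambda}\big(Z_0-B(Z_0,Z_0)\big)+B(Z,Z)(t)+\int_0^te^{i(t-s)\Lambda}F(s)\,ds.
\end{equation}

\subsection{Localizations}
Our convention is $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$. Fix a smooth, radially nonincreasing function $\varphi_{\le0}$ equal to $1$ for $|\xi|\le\frac54$ and to $0$ for $|\xi|\ge\frac85$. Let $\varphi_{\le k}=\varphi_{\le0}(2^{-k}\cdot)$, $\varphi_k=\varphi_{\le k}-\varphi_{\le k-1}$ and $P_k=\varphi_k(D)$. We write $\tP_k=\tilde\varphi_k(D)=\sum_{|j-k|\le C}P_j$, where $C$ is a large absolute constant that may change from line to line. Also $k^+=\max\{k,0\}$ and $k^-=\min\{k,0\}$.

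For a fixed large $C_0$, let
\[
\mathcal R_k=\big\{(\eta,\zeta):\ 0<|\eta|\le C_02^k,\ \ C_0^{-1}2^k\le|\zeta|,|\eta+\zeta|\le C_02^k\big\}.
\]
The class $S_k$ consists of the functions $a$, smooth for $\eta\ne0$ and supported in $\mathcal R_k$, with
\begin{equation}\label{Sk}
|\partial_\eta^\alpha\partial_\zeta^\beta a|\le C_{\alpha\beta}|\eta|^{-|\alpha|}2^{-k|\beta|}\qquad\text{for all }\alpha,\beta.
\end{equation}
Families of symbols are understood to satisfy \eqref{Sk} uniformly. The class is invariant under $\zeta\mapsto-\eta-\zeta$. Set
\[
T_a(f,g,h)=\iint a(\eta,\zeta)\hat f(\eta)\hat g(\zeta)\hat h(-\eta-\zeta)\,d\eta\,d\zeta.
\]
If $a\in S_k$, then $a\tilde\varphi_j(\eta)$ rescales to a bounded family in $C_c^\infty$. Taking its inverse Fourier transform gives
\begin{equation}\label{kernel}
\begin{gathered}
T_a(f,g,h)=\sum_j\iiint K_j(y,z)\,P_jf(x-y)\,\tP_kg(x-z)\,\tP_kh(x)\,dx\,dy\,dz,\\
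\sup_j\iint(1+2^k|z|)|K_j(y,z)|\,dy\,dz\lesssim1.
\end{gathered}
\end{equation}

On the set $\xi_1+\xi_2+\xi_3=0$, expand $1=\sum\varphi_{k_1}(\xi_1)\varphi_{k_2}(\xi_2)\varphi_{k_3}(\xi_3)$. Group the terms according to the first index $i$ at which $k_i$ is minimal and the value $k$ of $k_{i+1}$, with indices modulo $3$. This gives, almost everywhere,
\begin{equation}\label{part}
1=\sum_{i=1}^3\sum_{k\in\Z}\chi_{i,k},\qquad \chi_{i,k}\in S_k\ \text{ in the variables }(\eta,\zeta)=(\xi_i,\xi_{i+1}).
\end{equation}

\subsection{Norms and Main Result}
We use the norms
\[
\norm f_Y=\sum_k2^k\norm{P_kf}_{L^\infty},\qquad
\norm f_*=\sum_k2^{k^+}\norm{P_kf}_{L^\infty},\qquad
\norm f_D=\sup_k2^{k^-+8k^+}\norm{P_kf}_{L^1},
\]
and abbreviate
\[
\yy(t)=\norm{Z(t)}_Y,\qquad\ww(t)=\norm{Z(t)}_{W^{3,8}},\qquad\la(t)=\norm{e^{it\Lambda}Z_0}_Y.
\]
By \eqref{defZ},
\begin{equation}\label{dict}
\yy\sim\tn{(\rho,v)},\qquad \la\sim\tn{(\rho_\lin,v_\lin)},\qquad\norm{Z_0}_D\lesssim\norm{\rho_0}_{W^{7,1}}+\norm{v_0}_{W^{8,1}}.
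\end{equation}
Bernstein's inequality gives
\[
\norm f_Y\le\norm f_*\lesssim\norm f_{W^{2,8}},\qquad \sum_k2^{2k^+}\norm{P_kf}_{L^\infty}\lesssim\norm f_{W^{3,8}}\lesssim\norm f_{H^5},\qquad\norm f_{L^2}\lesssim\norm f_D.
\]
The following bounds are proved in Appendix \ref{app}.

\begin{lem}\label{lem:N}
If $\norm Z_{H^N}\le\eps_1$ and $\eps_1$ is small, then
\begin{align}
\norm\NN_{H^{N-1}}+\norm H_{H^N}&\lesssim\eps_1\yy,&\norm\NN_{L^2}&\lesssim\eps_1^{2/3}\ww^{4/3},&\norm\NN_{W^{2,8}}&\lesssim\ww^2,\label{N2}\\
\norm{\NN_3}_{H^N}&\lesssim\eps_1\yy^2,&\norm{\NN_3}_{L^1}&\lesssim\eps_1^{5/3}\ww^{4/3},&\norm{\NN_3}_D&\lesssim\eps_1^2\yy.\label{N3}
\end{align}
\end{lem}

Our main estimate compares the solution with the free wave at each time.

\begin{thm}\label{thm:disp}
Under \eqref{small} the solution is global, and
$\norm Z_{L^\infty(\R_+;H^N)}+\norm\ww_{L^2(\R_+)}\lesssim\eps$. For all $t\ge0$,
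\begin{equation}\label{master}
\norm{Z(t)-e^{it\Lambda}Z_0}_Y\lesssim\eps\,\la(t)+\eps\norm{Z_0}_{L^2}\br t^{-3/2}+\eps^2\int_0^t\br{t-s}^{-3/2}\la(s)\,ds.
\end{equation}
Moreover, $\yy(t)\to0$, and $e^{-it\Lambda}Z(t)$ converges to some $Z_\infty$ in $H^s$ for every $s<N$.
\end{thm}

The first statement comes from a bootstrap.

\begin{prop}\label{prop:boot}
Suppose that $\norm Z_{L^\infty(0,T;H^N)}+\norm\ww_{L^2(0,T)}\le\eps_1$, with $\eps_1$ small. Then the left side is at most $C(\eps+\eps_1^{3/2})$, with $C$ independent of $T$.
\end{prop}

\begin{proof}
Apply \eqref{L3} and Proposition \ref{prop:nf} to \eqref{duh}. Since $\yy\lesssim\ww$,
\[
\ww(t)\lesssim\norm{e^{it\Lambda}Z_0}_{W^{3,8}}+\eps_1^2\kappa(t)+\eps_1\ww(t)+\eps_1^2\int_0^t\kappa(t-s)\ww(s)\,ds,
\]
where $\kappa\in L^1\cap L^\infty$. Young's inequality and \eqref{L3} give $\norm\ww_{L^2(0,T)}\lesssim\eps+\eps_1^2$.

Let $k\le0$. By \eqref{B1} and Bernstein's inequality, $\norm{P_kB(Z,Z)}_{L^2}\lesssim2^{k/2}\eps_1^2$. By \eqref{F1}, $\norm{P_kF}_{L^{3/2}_tL^1_x}\lesssim2^{-k}\eps_1^3$. Hence \eqref{duh} and \eqref{L4} give
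\begin{equation}\label{low}
\norm{P_k(e^{-it\Lambda}Z(t)-Z_0)}_{L^2}\lesssim2^{k/6}\eps_1^2\qquad(k\le0).
\end{equation}
The frequencies $k\ge0$ are controlled by Proposition \ref{prop:energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disp}]
Take $\eps_1$ to be a large multiple of $\eps$. Proposition \ref{prop:boot}, a continuity argument and the local theory give global existence and the first bound.

Let $\sigma(t)=\br t^{-3/2}$, let $\mathsf z(t)$ be the left side of \eqref{master}, and let $*$ denote convolution on $\R_+$. We apply \eqref{L2}, \eqref{B1} and \eqref{F1} to \eqref{duh} and use $\yy\le\la+\mathsf z$. This gives
\[
\mathsf z\lesssim\eps\norm{Z_0}_{L^2}\sigma+\eps(\la+\mathsf z)+\eps^2\sigma*(\la+\mathsf z).
\]
After absorbing $\eps\mathsf z$, we have $\mathsf z\le Cg+C\eps^2\sigma*\mathsf z$, where $g$ is the right side of \eqref{master}. The function $\mathsf z$ is bounded and $\sigma*\sigma\lesssim\sigma$. Iteration therefore yields $\mathsf z\lesssim g+\eps^2\sigma*g\lesssim g$, which is \eqref{master}.

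By \eqref{L2} and the density of Schwartz functions in $H^5$, we have $\la(t)\to0$. Thus $\yy(t)\to0$ by \eqref{master}. For fixed $k$, \eqref{B2} gives $P_kB(Z,Z)(t)\to0$ in $L^2$. By \eqref{L4} and \eqref{F1}, the integral $\int_0^\infty e^{-is\Lambda}P_kF\,ds$ converges in $L^2$. So $P_ke^{-it\Lambda}Z(t)$ converges in $L^2$ for each $k$. The low frequency tail is controlled by \eqref{low}, and the high frequency tail by the $H^N$ bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence, boundedness and scattering are contained in Theorem \ref{thm:disp}. For $0\le\alpha\le\frac32$ we have $\int_0^t\br{t-s}^{-3/2}\br s^{-\alpha}ds\lesssim\br t^{-\alpha}$, uniformly in $\alpha$. So (2) follows from \eqref{master} and \eqref{dict}. In case (1), \eqref{L2} gives $\la(t)\lesssim\br t^{-3/2}\norm{Z_0}_D$. Since also $\norm{Z_0}_{L^2}\lesssim\norm{Z_0}_D$, \eqref{master} yields $\yy(t)\lesssim\br t^{-3/2}\norm{Z_0}_D$. Part (3) is proved in Section \ref{sec:lower}.
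\end{proof}

\section{Linear Decay}\label{sec:lin}
Write $\Lambda(\xi)=q(|\xi|)$, so that $q'(r)=\br r^{-3}$ and $q''(r)=-3r\br r^{-5}$. The kernel bound below follows the usual radial argument \cite{GPW}; compare \cite[Section 3]{EJW}. We also need its wave-like regime. Set
\[
d_k(t)=2^{3k}\br{2^{k^--2k^+}t}^{-1}\br{2^{3k^--2k^+}t}^{-1/2}\lesssim2^{k^-/2+6k^+}\br t^{-3/2}.
\]

\begin{prop}\label{prop:lin}
There is $\kappa\in L^1\cap L^\infty(\R)$ such that, for all $k\in\Z$, $t\in\R$ and intervals $I$,
\begin{gather}
\norm{e^{it\Lambda}P_kf}_{L^\infty}\lesssim d_k(t)\norm{P_kf}_{L^1},\label{L1}\\
2^k\norm{e^{it\Lambda}P_kf}_{L^\infty}\lesssim2^{-|k|/2}\br t^{-3/2}\norm f_D,\label{L2}\\
\norm{e^{it\Lambda}f}_{W^{3,8}}\le\kappa(t)\norm f_D,\qquad\norm{e^{it\Lambda}f}_{L^2_tW^{3,8}}\lesssim\norm f_{H^6},\label{L3}\\
\Big\lVert\int_Ie^{-is\Lambda}P_kF(s)\,ds\Big\rVert_{L^2}\lesssim2^{7k/6+k^+}\norm{P_kF}_{L^{3/2}(I;L^1)}.\label{L4}
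\end{gather}
\end{prop}

\begin{proof}
The kernel of $e^{it\Lambda}\tP_k$ is a constant times $2^{3k}J(2^kx)$, where
\[
J(y)=\int e^{iy\cdot\xi+i\phi(|\xi|)}\tilde\varphi_0(\xi)\,d\xi=\frac{4\pi}{|y|}\int_0^\infty e^{i\phi(r)}\sin(r|y|)\,r\tilde\varphi_0(r)\,dr,\qquad\phi(r)=tq(2^kr).
\]
For $r\sim1$ we have
\[
|\phi'|\sim\tau_1:=2^{k^--2k^+}|t|,\qquad|\phi''|\sim\tau_2:=2^{3k^--2k^+}|t|\le\tau_1,\qquad|\phi'''|\lesssim\tau_1.
\]
We may assume $\tau_1\ge1$. If $|y|\ll\tau_1$, two radial integrations by parts in the first expression give $|J|\lesssim\tau_1^{-2}$. Otherwise van der Corput's lemma in the second gives $|J|\lesssim\tau_1^{-1}\br{\tau_2}^{-1/2}$. This proves \eqref{L1}, and \eqref{L2} follows.

By interpolation with $L^2$, the operator $e^{it\Lambda}\tP_k$ has norm $O(2^{3k/8}d_k^{3/4})$ from $L^1$ to $L^8$, and norm $O(d_k^{3/4})$ from $L^{8/7}$ to $L^8$. Direct integration gives
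\[
\int d_k^{3/4}dt\lesssim2^{3k^-/4+17k^+/4},\qquad\norm{d_k}_{L^{3/2}}\lesssim2^{7k/3+2k^+}.
\]
Take $\kappa=C\sum_k2^{-k^--5k^+}2^{3k/8}d_k^{3/4}$. It is bounded because $d_k\le2^{3k}$, and $\int\kappa\lesssim\sum_k2^{k^-/8-3k^+/8}<\infty$. The $TT^*$ argument and Young's inequality give
\[
\norm{e^{it\Lambda}P_kf}_{L^2_tL^8_x}\lesssim2^{3k^-/8+17k^+/8}\norm{P_kf}_{L^2},
\]
which completes \eqref{L3}. Finally, the square of the left side of \eqref{L4} is at most
\[
C\iint_{I^2}d_k(s-s')\norm{P_kF(s)}_{L^1}\norm{P_kF(s')}_{L^1}\,ds\,ds'\lesssim\norm{d_k}_{L^{3/2}}\norm{P_kF}_{L^{3/2}(I;L^1)}^2.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:data}
Interpolating \eqref{L1} with Bernstein's inequality $L^2\to L^\infty$ and summing in $k$ gives
\[
\la(t)\lesssim\br t^{-3(\frac1p-\frac12)}\big(\norm{\rho_0}_{W^{7,p}}+\norm{v_0}_{W^{8,p}}\big),\qquad1\le p\le2.
\]
This holds for any $v_0$ if we put $\psi_0=\Delta^{-1}\dv v_0$. Suppose now that $\br x^\alpha(\rho_0,v_0)\in H^7\times H^8$ with $0\le\alpha<\frac32$, and cut the data smoothly at $|x|\sim\br t$. The inner part is $O(\br t^{3/2-\alpha})$ in $W^{7,1}\times W^{8,1}$, and the outer part is $O(\br t^{-\alpha})$ in $H^7\times H^8$. Hence $\la(t)=O(\br t^{-\alpha})$.
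\end{rem}

\section{Energy Estimates in \texorpdfstring{$H^N$}{HN}}

\begin{prop}\label{prop:energy}
If $\norm Z_{L^\infty(0,T;H^N)}\le\eps_1$ with $\eps_1$ small, then for $t\le T$
\[
\sum_{k\ge0}2^{2Nk}\norm{P_kZ(t)}_{L^2}^2\lesssim\norm{Z_0}_{H^N}^2+\eps_1^3+\eps_1^2\int_0^t\ww(s)^2\,ds.
\]
\end{prop}

\begin{proof}
\textbf{Step 1: The transport term.} Let $R_k=P_k\NN+v\cdot\nabla P_kZ$. We claim that
\begin{equation}\label{para}
\sum_{k\ge-C}2^{2Nk}\norm{R_k}_{L^2}^2\lesssim\eps_1^2\ww^2.
\end{equation}
The term $\br\nabla^{-1}H$ is covered by \eqref{N2}. Put $v_<=\varphi_{\le k-10}(D)v$ and $v_>=v-v_<$. Then $\norm{v_>}_{L^\infty}\lesssim2^{-k}\ww$ and $\sum_{k\ge-C}2^{2Nk}\norm{v_>}_{L^2}^2\lesssim\eps_1^2$. So the terms
\[
P_k|\nabla|^{-1}\dv(\rho v_>),\qquad P_k\br\nabla|v_>|^2,\qquad v_>\cdot\nabla P_kZ
\]
satisfy \eqref{para}. What remains of $P_k\NN$ is
\[
-P_k|\nabla|^{-1}\dv(v_<\tP_k\rho)+iP_k\br\nabla(v_<\cdot\tP_kv).
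\]
Commuting $v_<$ with the two multipliers costs $O(\norm{\nabla v}_{L^\infty}\norm{\tP_kZ}_{L^2})$ in $L^2$. Since $v=\nabla\psi$, it leaves exactly $-v_<\cdot\nabla P_kZ$. This proves \eqref{para}.

\smallskip
\textbf{Step 2: The cubic terms.} Let $p=\sum_{0\le k\le K}2^{2Nk}\varphi_k^2$ and $E=\frac12\br{p(D)Z,Z}$. All bounds below are uniform in $K$. The function $p$ is even, vanishes near $0$, and satisfies $|\partial^\alpha p|\lesssim|\xi|^{2N-|\alpha|}$. By \eqref{N3},
\[
E'=\mathcal C+O(\eps_1^2\ww^2),\qquad\mathcal C=\re\br{\NN_2,p(D)Z}.
\]
Put $f=\re Z$ and $g=\im Z$. After symmetrization, $\mathcal C$ is a linear combination of three trilinear forms on $\xi_1+\xi_2+\xi_3=0$. They act on $(f,g,f)$, $(g,g,g)$ and $(f,f,g)$, with respective symbols
\begin{gather*}
c_1=\frac{\xi_2}{\br{\xi_2}}\cdot\Big(\xi_3\frac{|\xi_1|}{|\xi_3|}p(\xi_3)+\xi_1\frac{|\xi_3|}{|\xi_1|}p(\xi_1)\Big),\\
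c_2=\sum_{\mathrm{cyclic}}\br{\xi_3}p(\xi_3)\frac{\xi_1\cdot\xi_2}{\br{\xi_1}\br{\xi_2}},\qquad
c_3=\frac{p(\xi_3)}{\br{\xi_3}}\frac{|\xi_1||\xi_2|}{\br{\xi_1}^2\br{\xi_2}^2}.
\end{gather*}
Each $\chi_{i,k}c_n$ vanishes for $k<-C$. We claim that for $k\ge-C$ it belongs to $2^{2Nk}|\eta|S_k$, where $\eta=\xi_i$.

For $c_3$, and for $c_1$ with $i\ne2$, every term contains a factor $|\eta|$ or $p(\eta)$, and the claim is immediate. The same is true of the term of $c_2$ containing $p(\eta)$. In the remaining cases the symbol is the scalar product of $\eta/\br\eta$ with a vector. For $c_1$ this vector is the displayed bracket. For $c_2$ with $i=1$, to which we reduce by symmetry, it is
\[
\xi_2\frac{\br{\xi_3}}{\br{\xi_2}}p(\xi_3)+\xi_3\frac{\br{\xi_2}}{\br{\xi_3}}p(\xi_2).
\]
Both vectors have size $2^{(2N+1)k}$, are smooth on the scale $2^k$ across $\eta=0$, and vanish at $\eta=0$ because $p$ is even. Taylor's formula proves the claim.

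Expressing $f$ and $g$ through $Z_\pm$, we obtain
\[
\mathcal C=\sum_{k\ge-C}\sum_{\iota\in\{+,-\}^3}2^{2Nk}T_{|\eta|a_{k,\iota}}(Z_{\iota_1},Z_{\iota_2},Z_{\iota_3}),\qquad a_{k,\iota}\in S_k.
\]

\smallskip
\textbf{Step 3: The correction.} Let $\Omega_\iota=\iota_1\Lambda(\eta)+\iota_2\Lambda(\zeta)+\iota_3\Lambda(\eta+\zeta)$. By Lemma \ref{lem:mult}(1), $b_{k,\iota}=a_{k,\iota}\Lambda(\eta)/(i\Omega_\iota)$ belongs to $S_k$. Define
\[
\mathcal D=\sum_{k\ge-C}\sum_\iota2^{2Nk}T_{b_{k,\iota}}(\br\nabla Z_{\iota_1},Z_{\iota_2},Z_{\iota_3}).
\]
By \eqref{kernel}, $|\mathcal D|\lesssim\norm Z_*\norm Z_{H^N}^2\lesssim\eps_1^3$. Differentiating term by term, we see that $\mathcal D'-\mathcal C$ consists of the terms in which one $Z$ is replaced by $\NN$.

If $\NN$ is in the first slot, the contribution is $O(\norm\NN_*\eps_1^2)=O(\eps_1^2\ww^2)$ by \eqref{N2}. In the other two slots we use \eqref{kernel} and substitute $P_l\NN=-v\cdot\nabla P_lZ+R_l$ for $|l-k|\le C$. By \eqref{para}, the terms $R_l$ contribute $O(\eps_1^2\ww^2)$.

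The two transport terms are estimated together. Put $u=P_j\br\nabla Z_{\iota_1}(\cdot-y)$, $g_k=\tP_kZ_{\iota_2}$ and $h_k=\tP_kZ_{\iota_3}$. Integration by parts gives
\begin{multline*}
\int u(x)\big[(v\cdot\nabla g_k)(x-z)h_k(x)+g_k(x-z)(v\cdot\nabla h_k)(x)\big]dx\\
=\int\Big[u(x)\big(v(x-z)-v(x)\big)\cdot\nabla g_k(x-z)-\dv(uv)(x)\,g_k(x-z)\Big]h_k(x)\,dx.
\end{multline*}
This is bounded by $C(1+2^k|z|)2^{2j^+}\norm{P_jZ}_{L^\infty}\norm v_{W^{1,\infty}}\norm{\tP_kZ}_{L^2}^2$. Integrating against $|K_j|$ and summing in $j$ and $k$ gives $O(\eps_1^2\ww^2)$ again.

These bounds also justify the termwise differentiation. We conclude that $|(E-\mathcal D)'|\lesssim\eps_1^2\ww^2$. It remains to integrate in time and let $K\to\infty$.
\end{proof}

\section{Normal Form Estimates}\label{sec:nf}

\begin{lem}\label{lem:B}
For all $k\in\Z$,
\begin{align}
2^{k^-}\norm{P_kB(f,g)}_{L^1}&\lesssim2^{k^+}\big(\norm f_{L^2}\norm{\tP_kg}_{L^2}+\norm{\tP_kf}_{L^2}\norm g_{L^2}\big)+\sum_{j\ge k-C}2^{j^+}\norm{\tP_jf}_{L^2}\norm{\tP_jg}_{L^2},\label{b1}\\
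2^{k^-}\norm{P_kB(f,f)}_{L^2}&\lesssim\norm f_{L^2}\sum_{j\ge k-C}2^{j^+}\norm{P_jf}_{L^\infty}.\label{b2}
\end{align}
For $1\le p\le\infty$ and $k\ge k_0$, with a constant depending on $k_0$,
\begin{equation}\label{b3}
\norm{P_kB(f,g)}_{L^p}\lesssim\sum_{j\ge k-C}2^{j^+}\big(\norm f_*\norm{P_jg}_{L^p}+\norm g_*\norm{P_jf}_{L^p}\big).
\end{equation}
In particular,
\begin{equation}\label{b4}
\begin{aligned}
\norm{B(f,g)}_D&\lesssim\norm f_{H^9}\norm g_{L^2}+\norm f_{L^2}\norm g_{H^9},\\
\norm{P_kB(f,g)}_{L^1}+\norm{P_kB(g,f)}_{L^1}&\lesssim2^{|k|}\norm f_{L^2}\norm g_{H^1}.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Pairing $P_kB(f,g)$ with a test function $h$ is the same as pairing $\Lambda B(f,g)$ with $\Lambda^{-1}P_kh$, and $\norm{\Lambda^{-1}P_kh}_{L^r}\lesssim2^{-k^-}\norm h_{L^r}$ for every $r$. Insert the partition \eqref{part} with $\xi_3=-\xi$.

The numerator of the symbol of $\Lambda B_{\mu\nu}$ is $\Lambda(\xi_1)\Lambda(\xi_2)\Lambda(\xi_3)m_{\mu\nu}$. By \eqref{symb}, $2^{-j^+}\chi_{i,j}m_{\mu\nu}\in S_j$. Hence the piece with cutoff $\chi_{i,j}$ is $2^{j^+}$ times a symbol to which Lemma \ref{lem:mult} applies at scale $2^j$. If $i=1$ or $2$, only $|j-k|\le C$ contribute. If $i=3$, only $j\ge k-C$ contribute.

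For \eqref{b1}, place $h$ in $L^\infty$ and both inputs in $L^2$. Use \eqref{m1} if $i\ne3$ and \eqref{m2} if $i=3$. For \eqref{b2}, use \eqref{m1} with an input of frequency $2^j$ in $L^\infty$. For \eqref{b3}, all symbols belong to $S_j$ by Lemma \ref{lem:mult}(1), so we can apply \eqref{kernel} and H\"older's inequality. Finally, \eqref{b4} follows from \eqref{b1} by Cauchy-Schwarz.
\end{proof}

\begin{prop}\label{prop:nf}
If $\norm Z_{H^N}\le\eps_1$ with $\eps_1$ small, then
\begin{gather}
\norm{B(Z,Z)}_D\lesssim\eps_1\norm Z_{L^2},\qquad\norm{B(Z,Z)}_{W^{3,8}}\lesssim\eps_1\ww,\qquad2^k\norm{P_kB(Z,Z)}_{L^\infty}\lesssim2^{-|k|/2}\eps_1\yy,\label{B1}\\
\norm F_D\lesssim\eps_1^2\yy,\qquad\norm{P_kF}_{L^1}\lesssim2^{|k|}\eps_1^{5/3}\ww^{4/3}.\label{F1}
\end{gather}
Moreover, with constants depending on $k$,
\begin{equation}\label{B2}
\norm{P_kB(Z,Z)}_{L^2}\le C_k\yy,\qquad\norm{P_kB(Z,Z)}_{L^\infty}+\norm{P_kF}_{L^\infty}\le C_k\yy^{6/5}.
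\end{equation}
\end{prop}

\begin{proof}
The first bound in \eqref{B1} and both bounds in \eqref{F1} follow from \eqref{b4} and Lemma \ref{lem:N}. Here we use $N-1\ge9$.

Next, $\norm{P_jZ}_{L^\infty}\lesssim\min\{2^{-j}\yy,\,2^{3j/2-10j^+}\eps_1\}$ and $\yy\lesssim\eps_1$. Consequently
\begin{equation}\label{interp}
\norm Z_*\lesssim\eps_1^{2/5}\yy^{3/5},\qquad\norm{P_jZ}_{L^\infty}\lesssim2^{-11j/2}\eps_1^{3/5}\yy^{2/5}\quad(j\ge-C).
\end{equation}
For $k\le0$, \eqref{b2} gives $\norm{P_kB(Z,Z)}_{L^2}\lesssim2^{-k}\eps_1\min\{\ww,2^{-k}\yy\}$. By Bernstein's inequality,
\[
\norm{P_kB(Z,Z)}_{L^8}\lesssim2^{k/8}\eps_1\ww,\qquad2^k\norm{P_kB(Z,Z)}_{L^\infty}\lesssim2^{k/2}\eps_1\yy.
\]
For $k\ge0$ we use \eqref{b3}, together with \eqref{interp} and $\norm{P_jZ}_{L^8}\lesssim2^{(9/8-10)j}\eps_1$. This gives
\[
\norm{P_kB(Z,Z)}_{L^8}\lesssim2^{-7k}\eps_1\ww,\qquad2^k\norm{P_kB(Z,Z)}_{L^\infty}\lesssim2^{-7k/2}\eps_1\yy,
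\]
and \eqref{B1} follows.

The first bound in \eqref{B2} is a consequence of \eqref{b2}. By \eqref{b3}, $\norm{P_kB(f,g)}_{L^\infty}\le C_k\norm f_*\norm g_*$. The second bound then follows from $\norm Z_*\lesssim\yy^{3/5}$, $\norm\NN_*\lesssim\yy$ and $\norm{\NN_3}_{L^\infty}\lesssim\yy^2$.
\end{proof}

\section{Large Time Behaviour}\label{sec:asym}

\subsection{Lower Bounds}\label{sec:lower}
\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Since $\yy(t)\to0$, we have $\norm\Phi_{L^\infty}\to0$ (see Appendix \ref{app}), and $\Phi-L\rho\to0$ in $H^1$ by \eqref{N2}. Therefore
\[
\mathcal H=\tfrac12\norm v_{L^2}^2+\tfrac12\norm{\br\nabla^{-1}\rho}_{L^2}^2+o(1)=\tfrac12\norm{\Lambda Z(t)}_{L^2}^2+o(1),
\]
so $\mathcal H=\frac12\norm{\Lambda Z_\infty}_{L^2}^2$. By \eqref{defZ} and scattering, $u(t)=\re(e^{it\Lambda}f)+o(1)$ in $L^2$, where $f=|\nabla|Z_\infty$ or $f=i\nabla\br\nabla^{-1}Z_\infty$. In both cases $\frac12\norm f_{L^2}^2\ge\mathcal H$.

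The Riemann-Lebesgue lemma in the variable $q(|\xi|)$ gives $\int e^{2it\Lambda(\xi)}\hat f(\xi)\cdot\hat f(-\xi)\,d\xi\to0$. Hence $\norm{u(t)}_{L^2}^2\to\frac12\norm f_{L^2}^2$.

Moreover, $\norm{e^{it\Lambda}f}_{L^2(|x|>t)}\to0$. For $\hat f\in C_c^\infty(\R^3\setminus0)$ this follows by nonstationary phase, as $|\nabla\Lambda|<1$ on the support. The general case follows by density. Thus $\liminf\norm{u(t)}_{L^2(|x|\le t)}\ge\mathcal H^{1/2}$, and H\"older's inequality on the ball $|x|\le t$ concludes the proof.
\end{proof}

\subsection{Asymptotics}
\begin{lem}\label{lem:o}
If $\yy(t)=O(\br t^{-\alpha})$ with $0<\alpha\le\frac32$, then as $t\to\infty$
\[
\Big\lVert Z(t)-e^{it\Lambda}\big(Z_0-B(Z_0,Z_0)\big)-\int_0^{t/2}e^{i(t-s)\Lambda}F(s)\,ds\Big\rVert_Y=o(t^{-\alpha}).
\]
\end{lem}

\begin{proof}
By \eqref{duh}, $t^\alpha$ times the left side is at most
\[
\sum_kt^\alpha2^k\norm{P_kB(Z,Z)(t)}_{L^\infty}+\sum_k\int_0^{t/2}t^\alpha2^k\norm{e^{i\tau\Lambda}P_kF(t-\tau)}_{L^\infty}\,d\tau.
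\]
By \eqref{B1}, \eqref{F1} and \eqref{L2}, the summand and the integrand are $O(2^{-|k|/2})$ and $O(2^{-|k|/2}\br\tau^{-3/2})$ respectively, uniformly in $t$. For fixed $k$ and $\tau$, the operator $e^{i\tau\Lambda}\tP_k$ is bounded on $L^\infty$, so both are $O(t^{-\alpha/5})$ by \eqref{B2}. Dominated convergence gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
(1) By \eqref{L2}, \eqref{B1} and \eqref{F1}, the term with $B(Z_0,Z_0)$ and the integral in Lemma \ref{lem:o} are $O\big(t^{-3/2}(1+\int_0^t\yy)\big)$ in $Y$. This is $o(t^{-\alpha})$ when $\alpha<\frac32$.

(2) Now $\norm{Z_0}_D<\infty$, and $\int_0^\infty\norm{F(s)}_D\,ds<\infty$ by \eqref{F1}. If $\norm f_D<\infty$, then $\hat f$ is continuous away from $0$, and $|\hat f(\xi)|\lesssim|\xi|^{-1}\br\xi^{-7}\norm f_D$. So
\[
\hat Z_\infty=\hat Z_0-\widehat{B(Z_0,Z_0)}+\int_0^\infty e^{-is\Lambda}\hat F(s)\,ds
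\]
is continuous away from $0$ and is $O(|\xi|^{-1}\br\xi^{-7})$.

The map $-\nabla\Lambda$ is a diffeomorphism from $\R^3\setminus0$ onto the punctured unit ball, with inverse
\[
\xi(y)=-\frac y{|y|}\sqrt{|y|^{-2/3}-1},\qquad\br{\xi(y)}=|y|^{-1/3}.
\]
At $\xi=\xi(x/t)$ we have $x\cdot\xi+t\Lambda(\xi)=t\Lambda(\xi)^3=\Theta(t,x)$. The Hessian of $\Lambda$ has eigenvalues $q''$, $q'/r$, $q'/r$. Its signature is $1$, and its determinant has modulus $3|\xi|^{-1}\br\xi^{-11}$. Define
\[
\mathcal S_tf(x)=\frac{e^{i\pi/4}}{\sqrt3\,(2\pi t)^{3/2}}|\xi|^{1/2}\br\xi^{11/2}\hat f(\xi)e^{i\Theta(t,x)},\qquad\xi=\xi(x/t),
\]
for $0<|x|<t$, and $\mathcal S_tf(x)=0$ otherwise. Let $m(D)$ be $|\nabla|$ or $i\nabla\br\nabla^{-1}$. We claim that for fixed $s\ge0$ and $\norm f_D<\infty$,
\begin{equation}\label{stat}
t^{3/2}\norm{m(D)e^{i(t-s)\Lambda}f-\mathcal S_tm(D)e^{-is\Lambda}f}_{L^\infty}\to0.
\end{equation}
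For $\hat f\in C_c^\infty(\R^3\setminus0)$ this is the stationary phase formula. For $t\ge2s$, \eqref{L1} and the definition of $\mathcal S_t$ bound the left side of \eqref{stat} by
\[
C\sum_k2^{3k^-/2+7k^+}\norm{P_kf}_{L^1}\lesssim\norm f_D.
\]
Any $f$ with $\norm f_D<\infty$ is a limit, in the norm given by this sum, of functions with $\hat f\in C_c^\infty(\R^3\setminus0)$. This proves \eqref{stat}.

Lemma \ref{lem:o}, \eqref{stat} and dominated convergence in $s$ now give $m(D)Z(t)=\mathcal S_tm(D)Z_\infty+o(t^{-3/2})$ in $L^\infty$. Take real parts and use \eqref{defZ}. The symbol of $i\nabla\br\nabla^{-1}$ at $\xi=\xi(y)$ is $|y|^{1/3}|\xi|\,y/|y|$. We obtain the stated formula with
\begin{equation}\label{defA}
A(y)=\frac{e^{i\pi/4}}{\sqrt3\,(2\pi)^{3/2}}|\xi|^{3/2}\br\xi^{11/2}\hat Z_\infty(\xi),\qquad\xi=\xi(y),\quad0<|y|<1.
\end{equation}
Since $|A|\lesssim|\xi|^{1/2}\br\xi^{-3/2}$, the extension of $A$ by zero is continuous. If $A\equiv0$, then $Z_\infty=0$, so $\mathcal H=0$ and the data vanish.
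\end{proof}

\subsection{Perturbations with Vorticity}
\begin{proof}[Proof of Corollary \ref{cor:vort}]
Let $\yy$ refer to $(\bar\rho,\bar v)$. Interpolating with the $H^{12}$ bound, we get
\[
\Gamma(t):=\norm{\bar\rho}_{W^{3,\infty}}+\norm{\bar v}_{W^{4,\infty}}\lesssim\yy+\sum_{k\ge0}\min\{2^{3k}\yy,\,2^{-13k/2}\}\lesssim\yy^{13/19}.
\]
This is $O(\br t^{-39/38})$, hence integrable. The differences $r=\rho-\bar\rho$, $w=v-\bar v$ and $\phi=\Phi-\bar\Phi$ satisfy
\begin{gather*}
\partial_tr+\dv w=-\dv(r\bar v+\bar\rho w+rw),\qquad\partial_tw+\nabla\phi=-(\bar v+w)\cdot\nabla w-w\cdot\nabla\bar v,\\
\phi-Lr=-L\big[(e^{\bar\Phi}-1)\phi+e^{\bar\Phi}(e^\phi-1-\phi)\big].
\end{gather*}
Let $\mathsf e^2=\norm{\br\nabla^2r}_{L^2}^2+\norm{\br\nabla^3w}_{L^2}^2$. While $\mathsf e$ is small, both potentials are small in $H^4$, as in Appendix \ref{app}. Also $\norm{\bar\Phi}_{W^{2,\infty}}\lesssim\Gamma$. The last equation then gives $\norm\phi_{H^4}\lesssim\mathsf e$ and $\norm{\phi-Lr}_{H^4}\lesssim(\Gamma+\mathsf e)\mathsf e$.

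In the derivative of $\mathsf e^2$, the contributions of $\dv w$ and $\nabla Lr$ cancel. The other terms are $O((\Gamma+\mathsf e)\mathsf e^2)$, by Leibniz's rule, Sobolev embedding and an integration by parts in the transport terms. As usual, this computation is justified by mollification. Gr\"onwall's lemma and a continuity argument give $\mathsf e\le C\delta$ for $t\le c/\delta$. The local theory with $s=3$ continues the solution up to that time.
\end{proof}

\section{Phase and Multiplier Bounds}\label{sec:mult}

\begin{lem}\label{lem:mult}
Let $a\in S_k$, let $\Omega=\iota_1\Lambda(\eta)+\iota_2\Lambda(\zeta)+\iota_3\Lambda(\eta+\zeta)$ with any signs, and let $b=2^{2k^-}a\Lambda(\eta)/\Omega$.
\begin{enumerate}
\item For $k\ge k_0$ we have $b\in S_k$, with bounds depending on $k_0$.
\item Uniformly in $k,j\in\Z$,
\begin{align}
|T_b(f,g,h)|&\lesssim\norm f_{L^2}\min\big\{\norm g_{L^2}\norm h_{L^\infty},\,\norm g_{L^\infty}\norm h_{L^2}\big\},\label{m1}\\
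|T_b(P_jf,g,h)|&\lesssim\norm f_{L^\infty}\norm g_{L^2}\norm h_{L^2}.\label{m2}
\end{align}
\end{enumerate}
\end{lem}

In \eqref{m1} the low frequency $\eta$ ranges over all dyadic scales at once. This avoids a logarithmic loss in the decay rate.

\begin{proof}
\textbf{Step 1: Reduction to one phase.} Changing the overall sign and using $\zeta\mapsto-\eta-\zeta$, we need only consider $\iota=(+,+,+)$, $(-,+,+)$ and $(+,+,-)$. In the first case $\Omega\sim2^{k^-}$, and hence $b\in S_k$.

In the second case, split $a$ smoothly into parts supported in $|\eta|\le C_0^{-1}2^k$ and in $|\eta|\gtrsim2^k$. On the first part $\Omega\ge\Lambda(\eta+\zeta)\gtrsim2^{k^-}$, so again $b\in S_k$. On the second part all three frequencies are comparable, so only boundedly many $j$ matter. There the statement is symmetric in $f,g,h$. Exchanging $\eta$ and $-\eta-\zeta$, and enlarging $C_0$, reduces it to the third case.

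So let $\Omega=q(r)+q(s)-q(u)$, where $r=|\eta|$, $s=|\zeta|$ and $u=|\eta+\zeta|\le r+s$.

\smallskip
\textbf{Step 2: Frequencies $k\ge k_0$.} Since $s\gtrsim\max\{1,r\}$,
\[
\Omega\ge q(r)+q(s)-q(r+s)\ge q(r)\Big(1-\frac{\br r}{\br{r+s}}\Big)\gtrsim\Lambda(\eta).
\]
Moreover, $\Omega/\Lambda(\eta)$ satisfies \eqref{Sk} on $\mathcal R_k$. This is clear when $|\eta|\gtrsim2^k$. When $|\eta|\ll2^k$ it follows from
\[
\Lambda(\eta+\zeta)-\Lambda(\zeta)=\int_0^1\eta\cdot\nabla\Lambda(\zeta+\sigma\eta)\,d\sigma\qquad\text{and}\qquad2^{-k}|\eta|\lesssim\Lambda(\eta).
\]
This proves (1).

\smallskip
\textbf{Step 3: Frequencies $k\le0$.} Put $\theta=|\eta/r-\zeta/s|$. Then $r+s-u=rs\theta^2/(r+s+u)$. Write $\Omega$ as the sum of $q(r)+q(s)-q(r+s)$ and $q(r+s)-q(u)$. The fundamental theorem of calculus gives the exact formula
\begin{equation}\label{phase}
\Omega=r\,(2^{2k}A_1+\theta^2A_2),
\end{equation}
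where
\[
A_1=2^{-2k}s\int_0^1\!\!\int_0^1\frac{3(\sigma r+\tau s)}{\br{\sigma r+\tau s}^5}\,d\sigma\,d\tau,\qquad
A_2=\frac s{r+s+u}\int_0^1q'\big(u+\sigma(r+s-u)\big)\,d\sigma.
\]
Both are uniformly smooth functions of $2^{-k}(r,s,u)$. On $\mathcal R_k$ they are comparable to $1$ and satisfy \eqref{Sk}. Thus
\[
b=\frac a{\br\eta}\,\frac{2^{2k}}{2^{2k}A_1+\theta^2A_2}.
\]
Decompose $b=\sum_{k\le n\le1}b_n$, using the cutoff $\varphi_{\le k}(\theta)$ for $n=k$ and $\varphi_n(\theta)$ for $n>k$. Next decompose $b_n=\sum_\omega b_{n,\omega}$ by a smooth partition of unity in $\zeta/s$, adapted to caps of radius $\sim2^n$ around a maximal $2^n$-separated set of unit vectors $\omega$.

On the support of $b_{n,\omega}$, the vectors $\eta$, $\zeta$ and $\eta+\zeta$ all lie in a cone $\Gamma_\omega$ with axis $\omega$ and aperture $O(2^n)$. When $2^n\sim1$ we take $\Gamma_\omega=\R^3$. For fixed $n$ these cones have bounded overlap.

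In coordinates parallel and perpendicular to $\omega$,
\begin{equation}\label{aniso}
\big|\partial_{\eta_\parallel}^\alpha\partial_{\eta_\perp}^{\alpha'}\partial_{\zeta_\parallel}^\beta\partial_{\zeta_\perp}^{\beta'}b_{n,\omega}\big|\lesssim2^{2(k-n)}\,r^{-\alpha}(2^nr)^{-|\alpha'|}\,2^{-k\beta}\,2^{-(k+n)|\beta'|}.
\end{equation}
Indeed, $2^{2(n-k)}b_{n,\omega}$ is a uniformly smooth function of $a/\br\eta$, $A_1$, $A_2$, $2^{-n}(\eta/r-\omega)$ and $2^{-n}(\zeta/s-\omega)$, because the rescaled denominator $2^{2(k-n)}A_1+2^{-2n}\theta^2A_2$ is bounded below on its support. Each of these five quantities obeys \eqref{aniso} without the factor $2^{2(k-n)}$. For the last two, when $2^n\ll1$, note that $\eta/r-\omega$ is a smooth function of $\eta_\perp/\eta_\parallel=O(2^n)$ that vanishes at $0$, and likewise for $\zeta$.

\smallskip
\textbf{Step 4: Summation over sectors.} Let $\Pi_\omega$ be the Fourier projection onto $\Gamma_\omega\cup(-\Gamma_\omega)$. In $T_{b_{n,\omega}}$ it may be applied to any of the three arguments without changing the value.

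By \eqref{aniso} and an anisotropic rescaling, the inverse Fourier transform of $b_{n,\omega}\varphi_j(\eta)$ has $L^1(\R^6)$ norm $O(2^{2(k-n)})$. Hence
\[
|T_{b_{n,\omega}}(P_jf,g,h)|\lesssim2^{2(k-n)}\norm f_{L^\infty}\norm{\Pi_\omega g}_{L^2}\norm{\Pi_\omega h}_{L^2}.
\]
For \eqref{m1} we take the Fourier transform in $\zeta$ only. By \eqref{aniso},
\[
b_{n,\omega}(\eta,\zeta)=\int\gamma(\eta,z)e^{-iz\cdot\zeta}\,dz,\qquad\sup_\eta|\gamma(\eta,z)|\lesssim\frac{2^{2(k-n)}\,2^{3k+2n}}{(1+2^k|z_\parallel|+2^{k+n}|z_\perp|)^4}.
\]
The last expression has integral $O(2^{2(k-n)})$ in $z$. Since
\[
T_{b_{n,\omega}}(f,g,h)=c\iint\big(\gamma(D,z)f\big)(x)\,g(x-z)\,h(x)\,dx\,dz,
\]
Plancherel's theorem gives
\[
|T_{b_{n,\omega}}(f,g,h)|\lesssim2^{2(k-n)}\norm{\Pi_\omega f}_{L^2}\norm{\Pi_\omega g}_{L^2}\norm h_{L^\infty},
\]
and the same bound with $g$ and $h$ exchanged.

In each estimate two factors are in $L^2$. Cauchy-Schwarz and bounded overlap therefore sum over $\omega$ without loss, and the sum over $n\ge k$ is geometric. This proves (2) for the symbols of Step 3. In all other cases $b\in S_k$ uniformly, and the same argument applies with the single sector $\R^3$.
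\end{proof}

\appendix
\section{Nonlinear Poisson Equation}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:N}]
For small $\rho\in H^{N-1}$, the equation $\Phi=L\rho-L(e^\Phi-1-\Phi)$ is solved by contraction in the algebra $H^{N+1}$, with $\norm\Phi_{H^{N+1}}\lesssim\eps_1$. This is the unique solution in that space, by monotonicity of the exponential.

The operator $L$ is bounded on every $L^r$, and $|H|\lesssim\eps_1|\Phi|$. Hence $\norm\Phi_{L^r}\lesssim\norm\rho_{L^r}$ for $2\le r\le\infty$, and also $\norm\Phi_{W^{2,8}}\lesssim\norm\rho_{L^8}$. From \eqref{defZ} and interpolation between $L^2$ and $L^8$,
\begin{gather*}
\norm\rho_{L^\infty}+\norm v_{W^{1,\infty}}\lesssim\yy,\qquad\norm\rho_{W^{2,8}}+\norm v_{W^{3,8}}\lesssim\ww,\\
\big(\norm\rho_{L^4}+\norm v_{W^{1,4}}\big)^2\lesssim\eps_1^{2/3}\ww^{4/3}.
\end{gather*}
Let $H_1=(e^\Phi-1-\Phi-\frac12\Phi^2)/\Phi$. Both $H$ and $H_1$ are entire functions of $\Phi$ that vanish to second order at $0$. Moser's inequalities give, for $Q\in\{H,H_1,LH\}$,
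\[
\norm Q_{H^N}\lesssim\eps_1\yy,\qquad\norm Q_{L^\infty}\lesssim\yy^2,\qquad\norm Q_{L^2}\lesssim\eps_1^{2/3}\ww^{4/3},\qquad\norm Q_{W^{1,8}}\lesssim\ww^2.
\]
The bounds \eqref{N2} now follow from \eqref{eqZ}. We use the tame product estimate in $H^s$ for the first, H\"older's inequality for the second, and the algebra property of $W^{2,8}$ and $W^{3,8}$ for the third.

Finally, since $\Phi-L\rho=-LH$,
\[
G=\Phi H_1-\tfrac12(\Phi+L\rho)LH.
\]
In each product the first factor is $O(\eps_1)$ in $H^N$ and $O(\yy)$ in $L^\infty$, and the second is one of the functions $Q$. Therefore
\[
\norm G_{H^N}\lesssim\eps_1\yy^2,\qquad\norm G_{L^1}\lesssim\eps_1^{5/3}\ww^{4/3},\qquad\norm G_{W^{N,1}}\lesssim\eps_1^2\yy.
\]
As $\br\nabla^{-1}$ is bounded on $L^1$ and $\norm{\br\nabla^{-1}G}_D\lesssim\norm G_{W^{7,1}}$, this proves \eqref{N3}.
\end{proof}

\end{document}
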